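\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{pro}{Proposition}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Formal and analytic isochore equivalence]
{Formal and analytic isochore equivalence of non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We decide whether two germs of holomorphic function that differ by a formal volume preserving change of coordinates must differ by a convergent one. This was known for isolated singularities. We prove it for every germ in at most three variables, and in any dimension if the critical set is a curve. We show that it fails for explicit polynomials in four or more variables. For Nambu structures of top degree the analogous statement holds if and only if the dimension is at most two.

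\section{Introduction}
We determine the dimensions in which the formal and the analytic volume preserving classifications of germs of holomorphic function coincide. Consider the form $\omega=dz_1\wedge\dots\wedge dz_n$ at $(\C^n,0)$. A formal or convergent diffeomorphism $\varphi$ is {\it isochore} if $\varphi^*\omega=\omega$. Two germs $f_0,f_1$ are {\it isochore equivalent} (formally or analytically) if $f_1\circ\varphi=f_0$ for some such $\varphi$.

Without the volume form there is no difference between the two classifications, by Artin's theorem \cite{Artin}. That theorem does not apply to the condition $\varphi^*\omega=\omega$, which is a differential equation.

The isochore theory of isolated singularities is well developed. It comprises a Morse lemma (Vey \cite{Vey}), normal forms (Fran\c{c}oise \cite{Fra}), the classification of volume forms in the presence of a hypersurface (Varchenko \cite{Var}, Kourliouros \cite{Kou}) and a versal deformation theorem (Garay \cite{Gar}); see also the survey in \cite{DR}. Formal equivalence implies analytic equivalence in this case. This follows from \cite{Fra} and from the theorem of Bloom and Brieskorn comparing formal and convergent relative cohomology \cite{Bri}.

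Those results rest on finiteness properties of the Brieskorn lattice. They break down for non-isolated singularities, where the Brieskorn module can have a torsion part that is not finitely generated (Barlet and Saito \cite{BaSa}). To the best of our knowledge, it has remained open whether the two classifications agree for non-isolated singularities. We answer this question in every dimension. We denote by $\Crit f$ the critical set of $f$.

\begin{teo}\label{teo:pos}
Let $f_0,f_1$ be non-zero germs of holomorphic function vanishing at $0\in\C^n$. Suppose that $n\le3$ or that $\dim\Crit f_0\le1$. Let $\hat\varphi$ be a formal isochore diffeomorphism with $f_1\circ\hat\varphi=f_0$. Then for every $N\ge1$ there is a convergent isochore diffeomorphism $\varphi$ such that $f_1\circ\varphi=f_0$ and $j^N\varphi=j^N\hat\varphi$.
\end{teo}

For $n\le3$ the germs are arbitrary; in particular they need not be reduced. Neither bound in the theorem can be improved. Consider
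\[
p=x^8+y^8+x^4y^6+t\,x^5y^5+(t^2+t^3)\,x^6y^4,
\qquad p_c=\frac{1-x^2}{1+cx}\;p\quad(c\in\C).
\]

\begin{teo}\label{teo:neg}
Let $n\ge4$. The germs $g_c=w_1\cdots w_{n-3}\,p_c(x,y,t)$ at $(\C^n,0)$ are all formally isochore equivalent. If $g_c$ and $g_{c'}$ are analytically isochore equivalent then $c'=\pm c$.
\end{teo}

Thus the polynomials $(1-x^2)wp$ and $(1-x)wp$ in four variables are formally but not analytically isochore equivalent. Their critical sets have dimension two.

A {\it Nambu structure of top degree} is an $n$-vector field $h\,\partial_{z_1}\wedge\dots\wedge\partial_{z_n}$ with $h\ne0$ holomorphic. It carries the same information as the meromorphic volume form $\omega/h$. For $n=2$ these are the Poisson structures of the plane, which were studied by Arnold \cite{Arn} and Varchenko \cite{Var} when the curve $h=0$ has an isolated singularity. For these objects the threshold is one dimension lower.

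\begin{teo}\label{teo:nam}
Formally equivalent germs of Nambu structure of top degree at $(\C^n,0)$ are analytically equivalent if $n\le2$. This is false for every $n\ge3$. Moreover, there are germs of surface at $(\C^3,0)$ that are mapped to each other by a formal isochore diffeomorphism but not by a convergent one.
\end{teo}

The problem can be linearized. Artin's theorem, the infinitesimal generator and Moser's path method \cite{Mos} reduce it to the {\it homological equation}
\begin{equation}\label{equ:hom}
d\alpha=\nu,\qquad df\wedge\alpha=0,
\end{equation}
where $\nu$ is a given convergent $n$-form. This combination of tools was used by Rib\'on \cite{Rib} to compare formal and analytic conjugacy of vector fields $h\,\partial/\partial z_1$. The core of Theorem \ref{teo:pos} is the following.

\begin{pro}\label{pro:hom}
Let $f\neq0$ vanish at $0\in\C^n$, $n\geq2$. Suppose that $n\le3$ or that $\dim\Crit f\le1$. Then every formal solution of (\ref{equ:hom}) can be approximated to any order by convergent solutions.
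\end{pro}

We first solve the equation allowing poles along $f=0$, and then we remove the poles. The hypothesis on the dimension is needed only in the last step.

In the examples the homological equation contains an ordinary differential equation with an irregular singular point along the $t$-axis. Irregular equations were used to produce divergent equivalences in CR geometry by Kossovskiy and Shafikov \cite{KS}.

\section{Notations and definitions}
We denote by $\OO$ and $\hat\OO$ the rings of convergent and formal power series in $n$ variables, and by $\mm$ the maximal ideal. The modules of convergent and formal $j$-forms are $\Omega^j$ and $\hat\Omega^j$; they are zero for $j<0$. The Jacobian determinant of $\varphi$ is $J\varphi$. We define
\[
Q^j=\hat\Omega^j/\Omega^j=\Omega^j\otimes_\OO Q^0 .
\]
The complex $(Q^\bullet,d)$ is acyclic by the convergent and formal Poincar\'e lemmas.

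Since $\hat\OO$ is faithfully flat over $\OO$, we have the following facts.
\begin{itemize}
\item The $\OO$-module $Q^0$ is flat. In particular every non-zero element of $\OO$ acts injectively on $Q^j$.
\item A formal solution of a finite system of $\OO$-linear equations with convergent right hand side can be approximated to any order by convergent solutions.
\end{itemize}

We also use the division lemma of de Rham and Saito \cite{Sai}. It says that if the zero set of $\theta\in\Omega^1$ has codimension at least $k$, then the complex $(\Omega^\bullet,\theta\wedge)$ is exact in degrees less than $k$. By flatness the same is then true of $(Q^\bullet,\theta\wedge)$.

In Section \ref{sec:com} we fix $n\ge2$ and $0\ne f\in\mm$. The complexes of relative forms are
\[
\Omega_f^\bullet=\Omega^\bullet/df\wedge\Omega^{\bullet-1},\qquad
\hat\Omega_f^\bullet=\hat\Omega^\bullet/df\wedge\hat\Omega^{\bullet-1}.
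\]
They are complexes of modules over $\C\{s\}$ and $\C[[s]]$ respectively, where $s$ acts as multiplication by $f$. Some power of $f$ belongs to the Jacobian ideal of $f$. Hence the complexes $(\Omega^\bullet[1/f],df\wedge)$ and $(\hat\Omega^\bullet[1/f],df\wedge)$ are exact.

\section{Comparison of formal and convergent forms}\label{sec:com}
\subsection{Forms with poles}
The next result holds for every $f$. Its proof follows the classical method of computing on a resolution (cf. Hartshorne \cite{Har} for formal forms and Steenbrink \cite{Ste} for relative ones).

\begin{pro}\label{pro:com}
For every $j$ the natural maps
\begin{align}
H^j(\Omega^\bullet[1/f])&\longrightarrow H^j(\hat\Omega^\bullet[1/f]),\label{equ:abs}\\
H^j(\Omega_f^\bullet[1/f])\otimes_{\C\{s\}}\C[[s]]&\longrightarrow H^j(\hat\Omega_f^\bullet[1/f])\label{equ:rel}
\end{align}
are isomorphisms.
\end{pro}

\begin{proof}
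Let $U$ be a small neighborhood of $0$, so that $df$ does not vanish on $U\setminus\{f=0\}$. By Hironaka's theorem \cite{Hir} there is a proper modification $\pi:Y\to U$ with $Y$ smooth, which is an isomorphism outside $f=0$, and such that $E=\{f\circ\pi=0\}$ has normal crossings. We begin by blowing up the origin, so the compact set $E_0=\pi^{-1}(0)$ is a union of components of $E$. We write $f$ for $f\circ\pi$.

Let $L^\bullet$ be the complex $\Omega_Y^\bullet(\log E)$ in the case (\ref{equ:abs}), and its quotient by $(df/f)\wedge\Omega_Y^{\bullet-1}(\log E)$ in the case (\ref{equ:rel}). Let $\hat L^\bullet$ be its formal completion along $E_0$. We consider the complexes of sheaves on $E_0$
\[
K^\bullet=L^\bullet[1/f]|_{E_0},\qquad \hat K^\bullet=\hat L^\bullet[1/f].
\]

We first compute their cohomology. By Grauert's theorems \cite[Chapters III and VI]{BS}, the sheaves $R^i\pi_*L^j$ are coherent, the group $H^i(E_0,L^j)$ is the stalk $(R^i\pi_*L^j)_0$, and $H^i(E_0,\hat L^j)$ is the $\mm$-adic completion of this stalk. As $\pi$ is an isomorphism outside $f=0$, a power of $f$ kills these groups for $i>0$. It also kills the kernel and the cokernel of the pull-back map from $\Omega^j$ (resp. $\Omega^j_f$) to $(\pi_*L^j)_0$.

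Cohomology on the compact space $E_0$ commutes with direct limits. Therefore $K^j$ and $\hat K^j$ have no higher cohomology, and their global sections are the modules of convergent and formal forms with poles in the statement. For the same reason cohomology commutes with the flat extension $\otimes_{\C\{s\}}\C[[s]]$, since a flat module is a direct limit of free modules of finite rank. It is thus enough to show that
\[
K^\bullet\to\hat K^\bullet\quad\hbox{(case (\ref{equ:abs}))},\qquad
K^\bullet\otimes_{\C\{s\}}\C[[s]]\to\hat K^\bullet\quad\hbox{(case (\ref{equ:rel}))}
\]
induce isomorphisms on the stalks of the cohomology sheaves.

Take coordinates centered at a point of $E_0$ in which $f=z_1^{m_1}\cdots z_r^{m_r}$, with $m_1,\dots,m_r>0$. Put $m_i=0$ for $i>r$. The ideal of $E_0$ is generated by a non-empty product of some of $z_1,\dots,z_r$. We assign the weight $a\in{\mathbb Z}^n$ to the forms $z^a\bigwedge_{i\in I}dz_i/z_i$. Consider the vector fields
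\[
\delta_i=z_i\partial_{z_i}\ \ (1\le i\le n),\qquad\hbox{resp.}\qquad
\delta_i=m_1z_i\partial_{z_i}-m_iz_1\partial_{z_1}\ \ (2\le i\le n).
\]
In the second case $\delta_i(f)=0$, so contraction with $\delta_i$ is defined on relative forms. The Lie derivative along $\delta_i$ multiplies the forms of weight $a$ by an integer $\ell_i(a)$. We call $a$ resonant if $\ell_i(a)=0$ for all $i$.

We define an operator $h$ weight by weight. It is zero on resonant weights. On any other weight $a$ it is the contraction with $\delta_i/\ell_i(a)$, where $i$ is the first index with $\ell_i(a)\ne0$. Since $|\ell_i(a)|\ge1$, the operator $h$ preserves convergence on polydisks. It also preserves the order of the poles and the powers of the ideal of $E_0$. Hence it acts on the stalks of $K^\bullet$ and $\hat K^\bullet$. By Cartan's formula, $1-dh-hd$ is the projection onto the resonant part. The differential vanishes on that part, so the resonant part is the cohomology.

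In the case (\ref{equ:abs}) the only resonant weight is $0$. Both resonant parts are the exterior algebra $\Lambda$ over $\C$ generated by $dz_1/z_1,\dots,dz_r/z_r$.

In the case (\ref{equ:rel}) the resonant weights are the integer multiples of $m/e$, where $e=\gcd(m_1,\dots,m_r)$. The monomial $u=z^{m/e}$ vanishes on $E_0$. So the resonant parts are the tensor products of $\Lambda/(df/f)$ with $\C\{u\}[1/u]$ and with $\C[[u]][1/u]$ respectively. Since $u^e=s$, we have $\C\{u\}\otimes_{\C\{s\}}\C[[s]]=\C[[u]]$. This completes the proof.
\end{proof}

\subsection{Removing the poles}
We use the usual Gauss--Manin complex (cf. \cite{BaSa}), but with coefficients in $Q^\bullet$. Let $M^\bullet$ be one of $Q^\bullet$, $Q^\bullet[1/f]$ and $Q^\bullet[1/f]/Q^\bullet$. We define
\[
M^\bullet[\partial]=\bigoplus_{k\ge0}M^\bullet\partial^k,\qquad
D(\eta\,\partial^k)=d\eta\,\partial^k-df\wedge\eta\,\partial^{k+1}.
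\]
Then $D^2=0$. The differential $D$ commutes with multiplication by $\partial$ and with the operator
\[
s(\eta\,\partial^k)=f\eta\,\partial^k-k\,\eta\,\partial^{k-1}.
\]
These operators satisfy $\partial s-s\partial=1$.

\begin{pro}\label{pro:pol}
The inclusion of $Q^\bullet[\partial]$ in $Q^\bullet[1/f][\partial]$ induces an isomorphism in $D$-cohomology.
\end{pro}

\begin{proof}
Let $M^\bullet=Q^\bullet[1/f]/Q^\bullet$. We have to show that every cohomology group $H$ of $M^\bullet[\partial]$ is zero.

The complex $(Q^\bullet[1/f],d)$ is acyclic by (\ref{equ:abs}). Hence $(M^\bullet,d)$ is acyclic too. The exact sequence of complexes
\[
0\to M^\bullet[\partial]\stackrel{\partial}{\longrightarrow}M^\bullet[\partial]\to(M^\bullet,d)\to0
\]
shows that $\partial$ is bijective on $H$. The operators $f$ and $s-f$ commute and are locally nilpotent on $M^\bullet[\partial]$. Hence $s$ is locally nilpotent on $H$.

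Suppose $H\ne0$. Choose $v\ne0$ in $H$ with $sv=0$, and write $v=\partial v'$. Let $k\ge1$ be minimal with $s^kv'=0$. Then
\[
0=s^kv=\partial s^kv'-ks^{k-1}v'=-ks^{k-1}v',
\]
which contradicts the choice of $k$.
\end{proof}

\subsection{Convergence along a hypersurface. Division by $df$}
The first lemma is a variant of Hartogs' theorem on series that converge along lines. It is needed only for non-reduced germs.

\begin{lem}\label{lem:arc}
Let $h\in\mm$ be irreducible and let $W$ be a proper analytic subset of $X=\{h=0\}$. Consider $v\in\hat\OO$ such that $v\circ\gamma$ converges for every analytic arc $\gamma:(\C,0)\to(X,0)$ not contained in $W$. Then $v\in\OO+h\hat\OO$.
\end{lem}

\begin{proof}
We can suppose that $h$ is a Weierstrass polynomial of degree $r$ in $z_n$. Put $z'=(z_1,\dots,z_{n-1})$. By division we have $v\equiv\sum_{k<r}b_k(z')z_n^k$ modulo $h$, where the $b_k$ are formal series. Let $\Delta\subset(\C^{n-1},0)$ be a hypersurface containing the projection of $W$ and the discriminant locus of $h$.

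Let $e\in\C^{n-1}$ be outside the tangent cone of $\Delta$. Over the line $\C e$ the set $X$ is covered by $r$ arcs $t\mapsto(t^{r!}e,\zeta_j(t))$. The series $\zeta_j$ are distinct and no arc lies in $W$. The series $\sum_kb_k(t^{r!}e)\zeta_j(t)^k$ converge by hypothesis. Solving this Vandermonde system shows that every $b_k$ converges on $\C e$.

Let $b_{k,l}$ be the homogeneous part of degree $l$ of $b_k$. By Baire's theorem there are a constant $C$ and a ball $|e-e_0|\le\epsilon$ on which $|b_{k,l}|\le C^{l+1}$ for all $k,l$. Now $b_{k,l}(z')$ is the coefficient of $\lambda^l$ in $b_{k,l}(e_0+\lambda z')$. By Cauchy's inequality the same bounds hold on $|z'|\le\epsilon$. Thus every $b_k$ converges.
\end{proof}

\begin{pro}\label{pro:div}
Suppose that $n\le3$ or that $\dim\Crit f\le1$. Let $\eta\in Q^{n-2}$ satisfy $df\wedge\eta=0$ and $d\eta\in df\wedge Q^{n-2}$. Then $\eta\in df\wedge Q^{n-3}$.
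\end{pro}

\begin{proof}
If $\dim\Crit f\le1$, this is the division lemma. This case includes $n=2$. So we suppose $n=3$.

Write $f=\prod f_j^{m_j}$ with the $f_j$ irreducible and pairwise coprime. We define $F=\prod f_j^{m_j-1}$, $\theta=df/F$ and $H_i=\prod_{j\ne i}f_j$. We have
\begin{equation}\label{equ:the}
\theta\equiv m_iH_i\,df_i \pmod{f_i}.
\end{equation}
So $\theta$ vanishes identically on no component of $f=0$. Its zero set is contained in $f=0$, and therefore it has codimension at least $2$. By the division lemma, $\eta=v\theta$ for some $v\in Q^0$. It is enough to prove that $v\in FQ^0$.

Let $G$ be a divisor of $F$ that is maximal with the property $v\in GQ^0$. Represent $v$ by $G\hat v$ with $\hat v\in\hat\OO$. Write $F/G=\prod f_j^{e_j}$ and suppose that $e_i\ge1$ for some $i$. Since $G\hat v\theta=(\hat v\prod f_j^{-e_j})\,df$ and $df\wedge\theta=0$, we obtain
\[
d(G\hat v\theta)=G\,(d\hat v+\hat v\Lambda)\wedge\theta,\qquad
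\Lambda=\sum_{j\ne i}\Bigl(\frac{e_im_j}{m_i}-e_j\Bigr)\frac{df_j}{f_j}.
\]
By hypothesis this form equals $F\theta\wedge\hat\sigma+\beta$, with $\hat\sigma\in\hat\Omega^1$ and $\beta\in\Omega^2$. We multiply by $H_i$. Then $H_i\beta$ is formally divisible by $G$, so $\beta'=H_i\beta/G$ is convergent. Dividing by $G$ and using (\ref{equ:the}), we get
\[
m_iH_i\,(H_i\,d\hat v+\hat vH_i\Lambda)\wedge df_i\equiv\beta'\pmod{f_i}.
\]

Let $\gamma$ be an arc in $\{f_i=0\}$ along which neither $H_i$ nor $df_i$ vanishes identically. We evaluate the last identity along $\gamma$ and contract with $\gamma'$, noting that $df_i(\gamma')=0$. We find that
\[
(\hat v\circ\gamma)'+\Lambda(\gamma')\,(\hat v\circ\gamma)
\]
is a convergent meromorphic germ. The function $\Lambda(\gamma')$ has at most a simple pole. So $\hat v\circ\gamma$ solves a linear equation with a regular singular point, and hence it converges. By Lemma \ref{lem:arc} we have $\hat v\in\OO+f_i\hat\OO$. Thus $v\in Gf_iQ^0$, against the maximality of $G$.
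\end{proof}

\section{Convergent equivalences}
\subsection{The homological equation}
\begin{proof}[Proof of Proposition \ref{pro:hom}]
Let $\hat\alpha$ be a formal solution of (\ref{equ:hom}) and fix $N$. We are free to subtract from $\hat\alpha$ a form $d\hat\tau$ such that
\begin{equation}\label{equ:tau}
\hat\tau\in\mm^{N+1}\hat\Omega^{n-2},\qquad df\wedge d\hat\tau=0 .
\end{equation}
The result is again a solution, and it agrees with $\hat\alpha$ modulo $\mm^N$. We obtain a convergent solution after two such subtractions.

Choose $\beta\in\Omega^{n-1}$ with $d\beta=\nu$, and write $\hat\alpha=\beta+d\hat\sigma$. Since $df\wedge\hat\alpha=0$, the image of $\hat\alpha$ in $\hat\Omega_f^{n-1}[1/f]$ is zero. So $\beta$ is exact in $\hat\Omega^\bullet_f[1/f]$. By (\ref{equ:rel}) and the faithful flatness of $\C[[s]]$ over $\C\{s\}$, it is exact in $\Omega_f^\bullet[1/f]$. Say $\beta=-d\sigma$ in this complex, with $\sigma\in\Omega^{n-2}[1/f]$.

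Now $\hat\sigma-\sigma$ is closed in $\hat\Omega_f^\bullet[1/f]$. The surjectivity of (\ref{equ:rel}) gives a finite sum
\[
\hat\sigma-\sigma=\sum_ic_i(f)\,e_i+d\hat u+df\wedge\hat v .
\]
Here $c_i\in\C[[s]]$, the forms $e_i\in\Omega^{n-2}[1/f]$ satisfy $df\wedge de_i=0$, and $\hat u,\hat v\in\hat\Omega^{n-3}[1/f]$.

Write $c_i$ as a polynomial plus a series $c_i^+$ of high order. If the order is high enough, then $\hat\tau=\sum c_i^+(f)e_i$ satisfies (\ref{equ:tau}). We subtract $d\hat\tau$ from $\hat\alpha$. After this first subtraction we have
\[
\hat\alpha\equiv d(df\wedge\hat v)\pmod{\Omega^{n-1}[1/f]} .
\]

The class $[\hat\alpha]\in Q^{n-1}$ is a cocycle of $Q^\bullet[\partial]$, because $d\hat\alpha$ is convergent and $df\wedge\hat\alpha=0$. In $Q^\bullet[1/f][\partial]$ it equals $D(df\wedge\hat v)$. By Proposition \ref{pro:pol} we can write
\[
[\hat\alpha]=D\Bigl(\sum_{k=0}^r\eta_k\partial^k\Bigr),\qquad\eta_k\in Q^{n-2}.
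\]
Choose $r$ minimal. The coefficient of $\partial^{r+1}$ gives $df\wedge\eta_r=0$.

Suppose $r\ge1$. The coefficient of $\partial^r$ gives $d\eta_r=df\wedge\eta_{r-1}$. By Proposition \ref{pro:div} we have $\eta_r=df\wedge\kappa$ for some $\kappa\in Q^{n-3}$. Adding $D(\kappa\,\partial^{r-1})$ to $\sum\eta_k\partial^k$ lowers $r$, which is impossible. Thus $r=0$, that is, $[\hat\alpha]=d\eta_0$ and $df\wedge\eta_0=0$.

Let $\hat\eta\in\hat\Omega^{n-2}$ represent $\eta_0$. The form $df\wedge\hat\eta$ is convergent. Hence there is $\eta\in\Omega^{n-2}$ with $df\wedge\eta=df\wedge\hat\eta$ and $\eta\equiv\hat\eta$ modulo $\mm^{N+1}$. The form $\hat\tau=\hat\eta-\eta$ satisfies (\ref{equ:tau}), and $\hat\alpha-d\hat\tau$ is convergent.
\end{proof}

\subsection{Homological equation and isochore equivalence}
\begin{proof}[Proof of Theorem \ref{teo:pos}]
For $n=1$ the only isochore diffeomorphism is the identity, so let $n\ge2$. Denote $f=f_0$. By Artin's theorem \cite{Artin} there is a convergent diffeomorphism $\sigma$ with $f_1\circ\sigma=f$ and $j^N\sigma=j^N\hat\varphi$. We define $\hat\psi=\sigma^{-1}\circ\hat\varphi$ and $\omega_0=\sigma^*\omega$. Then
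\[
f\circ\hat\psi=f,\qquad\hat\psi^*\omega_0=\omega,\qquad j^N\hat\psi=Id .
\]

We have $\hat\psi=\exp\hat X$, where $\hat X=\sum_{k\ge1}(-1)^{k-1}(\hat\psi^*-1)^k/k$ is a formal vector field. Its coefficients belong to $\mm^{N+1}\hat\OO$, and $\hat X(f)=0$. The form
\[
\hat\alpha=\sum_{k\ge0}\frac{L_{\hat X}^k(i_{\hat X}\omega_0)}{(k+1)!}\in\mm^{N+1}\hat\Omega^{n-1}
\]
satisfies $d\hat\alpha=\hat\psi^*\omega_0-\omega_0=\omega-\omega_0$. It also satisfies $df\wedge\hat\alpha=0$, since $df\wedge i_{\hat X}\omega_0=\hat X(f)\omega_0=0$ and $L_{\hat X}df=0$. By Proposition \ref{pro:hom} there is $\alpha\in\mm^{N+1}\Omega^{n-1}$ with $d\alpha=\omega-\omega_0$ and $df\wedge\alpha=0$.

The forms $\omega_\epsilon=\omega_0+\epsilon\,d\alpha$, $0\le\epsilon\le1$, agree at the origin, so they are volume forms. Define $X_\epsilon$ by $i_{X_\epsilon}\omega_\epsilon=-\alpha$. Then $X_\epsilon(f)=0$, and the coefficients of $X_\epsilon$ belong to $\mm^{N+1}$. The flow $\chi_\epsilon$ of this non-autonomous vector field satisfies
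\[
f\circ\chi_\epsilon=f,\qquad\chi_\epsilon^*\omega_\epsilon=\omega_0,\qquad j^N\chi_\epsilon=Id .
\]
The diffeomorphism $\varphi=\sigma\circ\chi_1^{-1}$ has the required properties.
\end{proof}

\begin{rem}
The theorem holds for real analytic germs and real diffeomorphisms, with the hypothesis imposed on the complexified critical set. It suffices to use Artin's theorem over ${\mathbb R}$ and to replace $\alpha$ by its real part.
\end{rem}

\section{Divergent equivalences}
\subsection{The example}
In this subsection and the next two we work at $(\C^3,0)$, with $\omega=dx\wedge dy\wedge dt$. We write
\[
p=P+q,\qquad P=x^8+y^8,\qquad q=x^4y^6+t\,x^5y^5+(t^2+t^3)\,x^6y^4 .
\]
Degrees and parity refer to the variables $(x,y)$ only, and $\nn$ is the ideal $(x,y)$. The involution $\iota(x,y,t)=(-x,-y,t)$ preserves $p$ and $\omega$. We fix $\lambda\in\{0,1\}$ and define
\[
\kappa=\frac{8\lambda-3}{2},\qquad \mu_c=\frac{1+cx}{1-x^2},\qquad
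\omega_c=\mu_c\,p^{-\lambda}\omega .
\]
For $\lambda=1$ we have $\omega_c=\omega/p_c$.

\begin{lem}\label{lem:ode}
Let $c\in\C$. There is a unique pair of linear forms $a=a_1x+a_2y$ and $b=b_1x+b_2y$ with coefficients in $\C[[t]]$ such that
\begin{equation}\label{equ:sys}
a\,\partial_tq+b\,q\in(x^7,y^7),\qquad \partial_ta-\kappa b=cx .
\end{equation}
If $c\ne0$ then $a_2$ is divergent.
\end{lem}

\begin{proof}
The first condition says that the coefficients of $x^5y^6$ and $x^6y^5$ vanish:
\[
a_2+b_1+tb_2=0,\qquad a_1+(2t+3t^2)a_2+tb_1+(t^2+t^3)b_2=0 .
\]
The second one says that $a_1'-\kappa b_1=c$ and $a_2'=\kappa b_2$. Three of these equations give
\[
b_2=a_2'/\kappa,\qquad b_1=-a_2-tb_2,\qquad a_1=-(t+3t^2)a_2-t^3b_2 .
\]
The remaining equation $a_1'-\kappa b_1=c$ becomes
\[
(\kappa-1)a_2-6t\,a_2-3t^2a_2'-\frac{3t^2a_2'+t^3a_2''}{\kappa}=c .
\]
For $a_2=\sum A_kt^k$ this is equivalent to
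\[
A_0=\frac{c}{\kappa-1},\qquad A_{k+1}=\frac{(k+2)(k+3\kappa)}{\kappa(\kappa-1)}\,A_k .
\]
Since $\kappa\in\{-3/2,\,5/2\}$, no factor $k+3\kappa$ vanishes. The lemma follows.
\end{proof}

\subsection{Formal equivalence}
\begin{lem}\label{lem:for}
Let $g\in\C[[x,y,t]]$ be odd, with $g\equiv cx$ modulo $\nn^3$ for some $c\in\C$. There are a formal vector field $\xi$ with coefficients in $\nn$ and a series $h$ such that
\[
\xi(p)=hp,\qquad \dv\xi-\lambda h=g .
\]
\end{lem}

\begin{proof}
We call a vector field $\eta_1\partial_x+\eta_2\partial_y$ {\it admissible of order $k$} if $\eta_1,\eta_2$ are even and belong to $\nn^k$.

We claim that every odd $r\in\nn^k$, with $k\ge13$ odd, has the form $\eta(p)$ with $\eta$ admissible of order $k-7$. Indeed, every monomial of degree $k$ lies in $(x^7,y^7)$. So the part of degree $k$ of $r$ is $\eta(P)$ for some $\eta$ homogeneous of degree $k-7$. The series $r-\eta(p)$ is odd and lies in $\nn^{k+2}$. Iterating proves the claim.

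Let $R=x\partial_x+y\partial_y$, so that $R(p)=8p+2q$. Let $\rho$ be homogeneous of degree $k$, and let $\xi=a\,\partial_t+\rho R+\eta$ with $\eta$ admissible. We have $\xi(p)=8\rho\,p$ provided that
\begin{equation}\label{equ:tan}
a\,\partial_tq+2\rho q+\eta(p)=0 .
\end{equation}
In that case $h=8\rho$ and
\[
\dv\xi-\lambda h=\partial_ta+(k+2-8\lambda)\rho+\dv\eta .
\]

First take $k=1$. Let $(a,b)$ be the solution of (\ref{equ:sys}) and put $\rho=b/2$. The polynomial $a\,\partial_tq+bq$ has degree $11$ and lies in $(x^7,y^7)$. So it equals $-\eta_0(P)$ for some $\eta_0$ homogeneous of degree $4$. Applying the claim to $\eta_0(q)$, which has degree $13$, we solve (\ref{equ:tan}) with $\eta$ admissible of order $4$. Then $\dv\xi-\lambda h$ is odd and congruent to $\partial_ta-\kappa b=cx$ modulo $\nn^3$.

Next take $k\ge3$ odd, $a=0$ and any $\rho$. The claim solves (\ref{equ:tan}) with $\eta$ admissible of order $k+3$. Then $\dv\xi-\lambda h$ is odd and congruent to $(k+2-8\lambda)\rho$ modulo $\nn^{k+2}$. The integer $k+2-8\lambda$ is odd, hence non-zero. So we can correct the terms of degree $3,5,7,\dots$ one after the other. The sum of the corrections converges in the $\nn$-adic topology.
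\end{proof}

\begin{pro}\label{pro:for}
For every $c\in\C$ there is a formal diffeomorphism $\hat\chi$ that preserves the ideal $(p)$ and satisfies $\hat\chi^*\omega_c=\omega_0$.
\end{pro}

\begin{proof}
Apply Lemma \ref{lem:for} to $g=\mu_c-\mu_0=cx/(1-x^2)$. We obtain
\[
d\,i_\xi(p^{-\lambda}\omega)=(\dv\xi-\lambda h)\,p^{-\lambda}\omega=\omega_c-\omega_0 .
\]
The vector fields $X_\epsilon=-\xi/\mu_{\epsilon c}$, $0\le\epsilon\le1$, vanish at the origin and preserve $(p)$. They satisfy $L_{X_\epsilon}\omega_{\epsilon c}+\partial_\epsilon\omega_{\epsilon c}=0$. Their formal flow at time $1$ is the desired $\hat\chi$.
\end{proof}

\subsection{Rigidity}
\begin{pro}\label{pro:rig}
Let $\varphi$ be a convergent diffeomorphism that preserves the ideal $(p)$. Suppose that $\varphi^*\omega_c=\pm\omega_{c'}$. Then $c'=\pm c$.
\end{pro}

\begin{proof}
Near the origin $|\partial_xp|+|\partial_yp|$ is comparable to $(|x|+|y|)^7$. Hence the singular set of $p=0$ is the $t$-axis, and $\varphi$ preserves this axis.

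Write $p\circ\varphi=\rho^8p$, where $\rho$ is a unit. Put $z=(x,y)$ and $\varphi=(\rho\Psi,T)$, where the two components of $\Psi$ belong to $\nn$. Then
\begin{equation}\label{equ:aut}
P(\Psi)+\rho^2q(\Psi,T)=P(z)+q(z,t).
\end{equation}
We expand in homogeneous parts with coefficients in $\C\{t\}$:
\[
\Psi=\Psi_1+\Psi_2+\cdots,\qquad\rho=\rho_0+\rho_1+\cdots,\qquad T=\tau(t)+a+\cdots ,
\]
where $\tau(0)=0$ and $a$ has degree $1$. We examine (\ref{equ:aut}) degree by degree. We use that there is no non-trivial relation between $x^7$ and $y^7$ with coefficients of degree less than $7$.

In degree $8$ we get $P(\Psi_1)=P$. The Hessian of $P$ is a multiple of $x^6y^6$, so $\Psi_1$ permutes the two axes. Thus $\Psi_1$ is a diagonal or antidiagonal matrix whose non-zero entries are eighth roots of unity. In particular it does not depend on $t$.

In degree $9$ we get $\nabla P(\Psi_1)\cdot\Psi_2=0$. Hence $\Psi_2=0$.

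In degree $10$ we get
\[
\nabla P(\Psi_1)\cdot\Psi_3+\rho_0^2\,q(\Psi_1,\tau)=q(z,t).
\]
The first term lies in $(x^7,y^7)$, whereas the other two involve only $x^4y^6$, $x^5y^5$ and $x^6y^4$. Hence $\Psi_3=0$ and $\rho_0^2\,q(\Psi_1,\tau)=q(z,t)$. Setting $t=0$ shows that $\Psi_1$ is diagonal, say $\Psi_1=(\zeta_1x,\zeta_2y)$. With $\zeta=\zeta_1/\zeta_2$, the three coefficients give
\[
\rho_0^2\zeta_1^4\zeta_2^6=1,\qquad\zeta\tau=t,\qquad\zeta^2(\tau^2+\tau^3)=t^2+t^3 .
\]
Therefore $\zeta=1$ and $\tau=t$. Multiplying $\rho$ by an eighth root of unity, we can suppose $\Psi_1=z$. Then $\rho_0=\pm1$. Replacing $\varphi$ by $\iota\circ\varphi$ and $c$ by $-c$ if necessary, we can suppose $\rho_0=1$.

In degree $11$ we now get
\[
\nabla P(z)\cdot\Psi_4+2\rho_1q+a\,\partial_tq=0 .
\]
So $a$ and $b=2\rho_1$ satisfy the first condition in (\ref{equ:sys}).

Finally, the first two components of $\varphi$ are $z+\rho_1z$ modulo $\nn^3$, and the last one is $t+a$ modulo $\nn^2$. Hence $J\varphi\equiv1+3\rho_1+\partial_ta$ modulo $\nn^2$. Consequently
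\[
\frac{\varphi^*\omega_c}{p^{-\lambda}\omega}=(\mu_c\circ\varphi)\,\rho^{-8\lambda}J\varphi
\equiv1+cx+\partial_ta-\kappa b\pmod{\nn^2}.
\]
The left hand side is $\pm\mu_{c'}$. So the sign is positive and $\partial_ta-\kappa b=(c'-c)x$. Since $a$ is convergent, Lemma \ref{lem:ode} implies $c'=c$.
\end{proof}

\subsection{Functions and Nambu structures}
Let $h_0,h_1$ be germs in the variables $z$ and let $\omega$ be the standard volume form in these variables. The equation $\varphi^*(\omega/h_1)=\omega/h_0$ means that $h_1\circ\varphi=J\varphi\cdot h_0$. In that case the diffeomorphism
\begin{equation}\label{equ:lif}
\Theta(w,z)=(w/J\varphi(z),\varphi(z))
\end{equation}
is isochore and satisfies $(wh_1)\circ\Theta=wh_0$. This holds both formally and analytically.

\begin{proof}[Proof of Theorem \ref{teo:neg}]
We take $\lambda=1$. Proposition \ref{pro:for} and formula (\ref{equ:lif}), applied to the variable $w_1$, show that every $g_c$ is formally isochore equivalent to $g_0$.

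Let $\Theta$ be convergent and isochore, with $g_c\circ\Theta=g_{c'}$. The lowest order term of both functions at the origin is $w_1\cdots w_{n-3}(x^8+y^8)$. The linear part of $\Theta$ permutes its linear factors up to scalars. The factors of $x^8+y^8$ are exactly those that lie in the span of two other factors. So the linear part permutes the $w_i$ up to scalars.

Each $w_i\circ\Theta$ is an irreducible factor of $g_{c'}$, and the irreducible factors of $p_{c'}$ do not depend on $w$. Hence $w_i\circ\Theta=V_i\,w_{j(i)}$ for some permutation $j$ and some units $V_i$.

Let $\varphi$ and $V$ be the restrictions of $\Theta$ and $\prod V_i$ to $\{w_1=\dots=w_{n-3}=0\}$. The equations $g_c\circ\Theta=g_{c'}$ and $J\Theta=1$ give
\[
V\cdot(p_c\circ\varphi)=p_{c'},\qquad V\cdot J\varphi=\pm1 .
\]
Thus $\varphi$ preserves $(p)$ and $\varphi^*(\omega/p_c)=\pm\omega/p_{c'}$. By Proposition \ref{pro:rig} we obtain $c'=\pm c$.
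\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:nam}]
Let $n\le2$ and suppose that $\omega/h_0$ and $\omega/h_1$ are formally equivalent. By (\ref{equ:lif}) the functions $wh_0$ and $wh_1$ in $n+1\le3$ variables are formally isochore equivalent. Theorem \ref{teo:pos} provides a convergent isochore $\Theta$ such that $(wh_1)\circ\Theta=wh_0$ and such that the linear part of $w\circ\Theta$ is a multiple of $w$.

As in the previous proof, $w\circ\Theta=Vw$ for some unit $V$. On $w=0$ the restriction $\varphi$ of $\Theta$ satisfies $V\cdot(h_1\circ\varphi)=h_0$ and $V\cdot J\varphi=1$. Therefore $\varphi^*(\omega/h_1)=\omega/h_0$.

Let $n\ge3$ and consider $h_c=w_1\cdots w_{n-3}\,p_c$. The forms $\omega/h_c$ are formally equivalent, by Proposition \ref{pro:for} with $\lambda=1$ and the identity map in the variables $w_i$. If $\omega/h_0$ and $\omega/h_1$ were analytically equivalent, then (\ref{equ:lif}) would contradict Theorem \ref{teo:neg} in dimension $n+1$.

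Finally take $\lambda=0$ and define $\psi_c(x,y,t)=(x,y,\mu_c\,t)$, so that $\psi_c^*\omega=\omega_c$. The germ $p$ is reduced, since the singular set of $p=0$ is a curve. By Propositions \ref{pro:for} and \ref{pro:rig}, the surfaces $\psi_0(\{p=0\})$ and $\psi_1(\{p=0\})$ are mapped to each other by a formal isochore diffeomorphism but not by a convergent one.
\end{proof}

\end{document}
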